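# Weak compactness of $Q$-harmonic maps on metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $X$ be a metric measure space of homogeneous dimension $Q>1$ that supports a Poincaré inequality, for instance a domain in a Carnot group, and let $N$ be any closed Riemannian manifold. We prove that every weak limit of a Palais–Smale sequence for the $Q$-energy of maps from $X$ to $N$ is a $Q$-harmonic map. Consequently, on compact $X$ the $Q$-harmonic map flow has a global weak solution for all initial data of finite energy. The exponent is sharp: for every $1<p<Q$, weak compactness of $p$-harmonic maps fails on some such space.*

## §1 Introduction

Let $1<p<\infty$ and $Q>1$. Let $(X,d)$ be a locally compact separable metric space, and let $\mu$ be a finite Radon measure on $X$ with full support. For a ball $B$, denote by $g_B$ the mean of $g$ over $B$, and put
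$$\operatorname{osc}(g,B)=\frac1{\mu(B)}\int_B|g-g_B|\,d\mu .$$
We make three assumptions.

**(H1)** *Gradient.* There is a linear operator $D$, compatible with restriction, that takes each locally Lipschitz function $g$ on an open set to a measurable $\mathbb R^m$-valued function $Dg$. It obeys the chain rule for $C^1$ functions of several variables, and
$$|Dg(x)|\le C_0\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)}\quad\text{for a.e. }x .$$
It is closable: if $g_i\to0$ and $Dg_i\to G$ in $L^p_{\rm loc}$, then $G=0$.

The next two conditions are local. Every point is to have an open neighborhood $U$, and constants $R_0>0$, $C_0,\lambda\ge1$, $q\in[1,p)$, for which they hold whenever $x\in U$ and $0<r\le R\le R_0$.

**(H2)** *Homogeneous dimension $Q$.*
$$\mu(B_R(x))\le C_0\Big(\frac Rr\Big)^Q\mu(B_r(y))\quad\text{for all }y\in B_R(x). \tag{1.1}$$

**(H3)** *Poincaré inequality.* For $g$ locally Lipschitz on $B_{\lambda r}(x)$,
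$$\operatorname{osc}(g,B_r(x))\le C_0\,r\Big(\frac1{\mu(B_{\lambda r}(x))}\int_{B_{\lambda r}(x)}|Dg|^q\,d\mu\Big)^{1/q}. \tag{1.2}$$

These assumptions hold on relatively compact open subsets of the following spaces.

* Carnot groups, and more generally manifolds with Hörmander vector fields $X_1,\dots,X_m$. Here $d$ is the Carnot–Carathéodory distance, $D=(X_1,\dots,X_m)$, and $Q$ is the local homogeneous dimension (see [NSW], [J], [HK]).
* Complete spaces that satisfy (1.1) for all balls and support a $p$-Poincaré inequality for upper gradients. Here $D$ is Cheeger's gradient (see [C], [FHK]), and the exponent $q<p$ comes from Keith–Zhong [KZ]. Examples are the spaces of Laakso [L] and Bourdon–Pajot [BP].
* ${\rm RCD}(K,Q)$ spaces, by the Bishop–Gromov inequality and [Ra].

The space $W^{1,p}(X)$ consists of those $g\in L^p(X)$ for which there are locally Lipschitz $g_i$ such that, in $L^p_{\rm loc}$, $g_i\to g$ and $Dg_i$ converges to an element of $L^p(X,\mathbb R^m)$. This limit is denoted by $Dg$. The graph of $D$ is a closed, hence weakly closed, subspace of $L^p\times L^p$. By approximation, (1.2) extends to $W^{1,p}$, and the chain rule extends to its bounded elements.

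Let $N\subset\mathbb R^L$ be a smooth closed submanifold of dimension $l$. On the set $W^{1,p}(X,N)$ of Sobolev maps with values in $N$ a.e., consider
$$E_p(u)=\frac1p\int_X|Du|^p\,d\mu .$$
Let $\mathcal T_u$ be the space of bounded, compactly supported $\xi\in W^{1,p}(X,\mathbb R^L)$ with $\xi(x)\in T_{u(x)}N$ a.e. We call $u$ a *$p$-harmonic map* if
$$\int_X|Du|^{p-2}Du\cdot D\xi\,d\mu=0\quad\text{for all }\xi\in\mathcal T_u. \tag{1.3}$$
Equivalently, $E_p$ is critical along $\Pi(u+t\phi)$ for all compactly supported Lipschitz $\phi$, where $\Pi$ is the nearest point projection onto $N$. Written in $\mathbb R^L$, this is a $p$-Laplace system with a right hand side of size $|Du|^p$. An energy bound controls that term only in $L^1$, so it may concentrate. For $p>Q$ the Morrey embedding prevents any difficulty. We study the critical case.

**Question A.** *Let $p=Q$ and let $N$ be arbitrary. Is the set of $Q$-harmonic maps from $X$ to $N$ closed under weak convergence in $W^{1,Q}$? Do weak limits of Palais–Smale sequences belong to it?*

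On Euclidean domains both answers are known to be positive. For $Q=2$ this is a theorem of Bethuel [B], with later proofs by Freire–Müller–Struwe [FMS] and Rivière [R]. For $Q=n\ge3$ it is due to Wang [W2]. When $N$ is a sphere or a homogeneous space, Killing fields put the equation in divergence form, and one can pass to the limit for every $p$ (see Toro–Wang [TW]).

Much less is known on other domains. Hajłasz–Strzelecki [HS] proved that $Q$-harmonic maps into *spheres* are Hölder continuous for Hörmander vector fields. For $p=2$, Jost–Xu [JX] treated subelliptic harmonic maps with small image, and Wang [W1] proved an $\epsilon$-regularity theorem on Carnot groups. Regularity on Alexandrov and RCD spaces is studied, for example, in [GJZ] and [G]. To our knowledge, Question A has been open for general targets even on the first Heisenberg group.

The proofs in [FMS] and [W2] use Coulomb frames (see Hélein [H] and Uhlenbeck [U]) and the Hodge decomposition to exhibit Jacobians, which belong to the Hardy space. These tools are not available here. On the Heisenberg group,
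$$\int(X_1f\,X_2g-X_2f\,X_1g)=-\int f\,[X_1,X_2]g ,$$
so a horizontal Jacobian need not even have mean zero.

We therefore impose no gauge condition. We average $u$ on dyadic scales and carry a frame from each scale to the next by the smallest possible rotation. The connection form $A$ of the limiting frame satisfies
$$\|A\|_{L^p}\le C\,[u]_{\rm BMO}\,\|Du\|_{L^p}.$$
This makes the defect in the limit equation superlinear in the energy. No information about the divergence or curl of $A$ is needed.

We allow a right hand side, which is needed for the heat flow.

**Definition.** *Let $f_k\in L^1(X,\mathbb R^L)$. A sequence $\{u_k\}\subset W^{1,p}(X,N)$ is a Palais–Smale sequence with right hand sides $f_k$ if $\sup_kE_p(u_k)<\infty$ and there are $\delta_k\to0$ such that*
$$\Big|\int_X\big(|Du_k|^{p-2}Du_k\cdot D\xi-f_k\cdot\xi\big)\,d\mu\Big|\le\delta_k\big(\|\xi\|_{L^\infty}+\|D\xi\|_{L^p}\big)\quad\text{for all }\xi\in\mathcal T_{u_k}. \tag{1.4}$$

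For $f_k=0$ this includes the usual Palais–Smale sequences, whose errors tend to zero in the dual of $W^{1,p}$. The following theorem answers Question A.

**Theorem B.** *Assume* (H1)–(H3) *with $p\ge Q$. Let $\{u_k\}$ be a Palais–Smale sequence with right hand sides $f_k$. Suppose that $u_k\to u$ weakly in $W^{1,p}$ and $f_k\to f$ weakly in $L^1$. Then $Du_k\to Du$ in $L^s$ for every $1\le s<p$, and*
$$\int_X|Du|^{p-2}Du\cdot D\xi\,d\mu=\int_Xf\cdot\xi\,d\mu\quad\text{for all }\xi\in\mathcal T_u. \tag{1.5}$$

On domains in $\mathbb R^n$ this recovers the results of [B] and [W2] for harmonic and $n$-harmonic maps, with a proof that does not use Hardy spaces.

**Corollary C.** *Let $\Omega$ be a bounded open subset of a Carnot group of any step, with homogeneous dimension $Q>1$. Every weak $W^{1,Q}$ limit of $Q$-harmonic maps from $\Omega$ to a closed manifold is $Q$-harmonic. The same holds on every space satisfying* (H1)–(H3) *with $p=Q$.*

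Hungerbühler [Hu] constructed global weak solutions of the $n$-harmonic map flow on closed Riemannian $n$-manifolds. On sub-Riemannian manifolds, the global existence theorems of [CDH] and [D] assume that $N$ has nonpositive curvature. Theorem B gives global weak solutions at the critical exponent for every target.

**Theorem D.** *Let $X$ be compact and assume* (H1)–(H3) *with $p\ge Q$. For every $u_0\in W^{1,p}(X,N)$ there is a map $u:[0,\infty)\to W^{1,p}(X,N)$, continuous into $L^2$, with $u(0)=u_0$ and*
$$\frac12\int_0^t\|\partial_tu\|_{L^2}^2+E_p(u(t))\le E_p(u_0)\quad\text{for all }t\ge0, \tag{1.6}$$
*such that for a.e. $t>0$,*
$$\int_X\big(\partial_tu\cdot\xi+|Du|^{p-2}Du\cdot D\xi\big)\,d\mu=0\quad\text{for all }\xi\in\mathcal T_{u(t)}. \tag{1.7}$$
*Along some sequence $t_i\to\infty$, the maps $u(t_i)$ converge weakly to a $p$-harmonic map.*

In this class of spaces, the condition $p\ge Q$ in Theorem B cannot be weakened.

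**Theorem E.** *Let $1<p<Q$ and let $N$ be a closed hyperbolic surface. There are a space $X$ satisfying* (H1)–(H3) *and Lipschitz $p$-harmonic maps $u_k:X\to N$ that converge weakly in $W^{1,p}$ to a map that is not $p$-harmonic.*

The space in Theorem E is a weighted graph, so the theorem says nothing about $p<n$ on Euclidean domains. We also make no claim about the continuity of $Q$-harmonic maps.

The frames are constructed in §2, and Theorem B is proved in §3. Theorems D and E are proved in §4 and §5.

For $B=B_r(x)$ we write $aB=B_{ar}(x)$. With $U,R_0,\lambda$ as above, put $\Lambda=5\lambda$. We call $B$ *admissible* if $20\Lambda r\le R_0$ and $20\Lambda B$ has compact closure in $U$. We write $P(y)$ for the orthogonal projection of $\mathbb R^L$ onto $T_yN$, and a star for the transpose of a matrix. In §2, constants depend only on $N,p,q,Q,C_0,\lambda$.

## §2 The construction of moving frames

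A *moving frame along $u$* on a ball $B$ is a map $e\in W^{1,p}(B,\mathbb R^{L\times l})$ with $e^*e=I$ and $ee^*=P(u)$ a.e. Its columns form an orthonormal basis of $T_uN$. Its *connection form* is $A=e^*De$.

**Lemma 2.1.** *Let $e$ be a moving frame along $u$ on $B$, and let $F=|Du|^{p-2}Du$. If $\psi\in W^{1,p}(B,\mathbb R^l)$ is bounded and compactly supported, then $e\psi\in\mathcal T_u$ and*
$$F\cdot D(e\psi)=F\cdot e\,D\psi+(e^*F)\cdot A\psi. \tag{2.1}$$

**Proof.** Differentiating $\Pi(u)=u$ gives $P(u)Du=Du$, so $F=ee^*F$. Now apply the product rule. ∎

Fix an admissible ball $B=B_r(x_0)$. For $u\in W^{1,p}(\Lambda B,\mathbb R^L)$ and $x\in B$, set
$$[u]_B=\sup_{y\in B,\ 0<s\le4r}\operatorname{osc}(u,B_s(y)),\qquad 
M(x)=\sup_{0<s\le4\lambda r}\Big(\frac1{\mu(B_s(x))}\int_{B_s(x)}|Du|^q\,d\mu\Big)^{1/q}.$$
Since $q<p$, the maximal theorem for doubling measures gives
$$\|M\|_{L^p(B)}\le C\|Du\|_{L^p(\Lambda B)}. \tag{2.2}$$
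For $j\ge0$, put
$$r_j=2^{-j}r,\qquad \alpha_j(x)=\min\{[u]_B,\ r_jM(x)\}.$$

The next lemma is the standard discrete convolution. That such averages stay near $N$ when the mean oscillation is small is familiar from Brezis–Nirenberg [BN].

**Lemma 2.2.** *There are Lipschitz maps $u^j:B\to\mathbb R^L$, $j\ge0$, such that $u^0$ is constant, $u^j\to u$ a.e., and*
$$|u^{j+1}-u^j|+r_j|Du^j|\le C\alpha_j\quad\text{a.e. in }B. \tag{2.3}$$
*Each $u^j$ is a finite sum $\sum_i\varphi_{ji}\,u_{B_{ji}}$, where the functions $\varphi_{ji}$ and the balls $B_{ji}$ do not depend on $u$. If $u$ takes values in $N$, then $\operatorname{dist}(u^j,N)\le C[u]_B$ on $B$.*

**Proof.** Choose a maximal $r_j$-separated subset $\{x_{ji}\}_i$ of $B$, taking the single point $x_0$ when $j=0$. By (1.1) this set is finite. The balls $B_{ji}=B_{r_j}(x_{ji})$ cover $B$, and the balls $3B_{ji}$ have bounded overlap. Normalizing the functions $(2-d(\cdot,x_{ji})/r_j)_+$ gives a partition of unity $\{\varphi_{ji}\}_i$ on $B$ with Lipschitz constants at most $C/r_j$. This defines $u^j$.

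Fix $x\in B$. Let $c_j$ be the mean of $u$ on $B_{4r_j}(x)$, and let $a_j=\operatorname{osc}(u,B_{4r_j}(x))$. By (1.2), $a_j\le C\alpha_j(x)$.

If $\varphi_{ji}$ does not vanish identically on $B\cap B_{r_j}(x)$, then $x\in3B_{ji}$ and $B_{ji}\subset B_{4r_j}(x)$. For these boundedly many $i$, (1.1) gives $|u_{B_{ji}}-c_j|\le Ca_j$. Since
$$u^j-c_j=\sum_i\varphi_{ji}\,(u_{B_{ji}}-c_j),$$
we have $|u^j(x)-c_j|\le Ca_j$, and $u^j$ is $Ca_j/r_j$-Lipschitz near $x$. Also $|c_{j+1}-c_j|\le Ca_j$. These bounds give (2.3).

If $x$ is a Lebesgue point of $u$, then $c_j\to u(x)$ and $a_j\to0$, so $u^j(x)\to u(x)$. Finally, $\operatorname{dist}(c_j,N)\le a_j$ when $u$ takes values in $N$. ∎

By (2.2) and (2.3),
$$\|u-u^j\|_{L^p(B)}\le Cr_j\|Du\|_{L^p(\Lambda B)},$$
and the map $u\mapsto u^j$ has finite rank. This is the local Rellich theorem. Since $N$ is bounded and $\mu$ is finite, it follows that subsets of $W^{1,p}(X,N)$ with bounded energy are precompact in $L^s(X)$ for all $s<\infty$.

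To pass between nearby tangent spaces we use the canonical rotation between two projections (see Kato [K], Chapter I).

**Lemma 2.3.** *There is a smooth map $(z,y)\mapsto O(z,y)$, from a neighborhood of the diagonal of $N\times N$ to the orthogonal group of $\mathbb R^L$, such that $O(y,y)=I$, $O(z,y)T_yN=T_zN$, and*
$$|P(y)\,O(z,y)^*\,dO(z,y)\,P(y)|\le C|z-y|. \tag{2.4}$$
*Here $dO$ is the differential in both variables.*

**Proof.** Write $P=P(y)$, $P'=P(z)$, $S=(P'-P)^2$, and
$$V=P'P+(I-P')(I-P)=I+(P'-P)(2P-I).$$
Direct multiplication shows that $S$ commutes with $P$ and $P'$, that $VP=P'V$, and that $V^*V=I-S$. Hence, near the diagonal, $O=V(I-S)^{-1/2}$ is orthogonal and $OP=P'O$.

On the diagonal we have $O=I$ and $dO=(dP'-dP)(2P-I)$. Differentiating $P^2=P$ gives $P\,dP\,P=0$, and likewise for $P'$. Thus the smooth expression in (2.4) vanishes on the diagonal. Since $N$ is compact, (2.4) holds on a slightly smaller neighborhood. ∎

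We now build the frame. Gauges defined by a recursion over dyadic frequencies appear in Tao's work on wave maps [T]. The recursion below uses only averages over balls.

**Proposition 2.4.** *There is $\epsilon_0>0$ with the following property. To each $u\in W^{1,p}(\Lambda B,N)$ with $[u]_B\le\epsilon_0$ one can assign a moving frame $e=e[u]$ along $u$ on $B$ such that*
$$\|De\|_{L^p(B)}\le C\|Du\|_{L^p(\Lambda B)},\qquad 
\|A\|_{L^p(B)}\le C[u]_B\|Du\|_{L^p(\Lambda B)}. \tag{2.5}$$
*If such maps $u_k$ have bounded energy and converge to $u$ in $L^1(\Lambda B)$, then $e[u_k]\to e[u]$ in $L^p(B)$.*

**Proof.** Write $b=[u]_B$. If $\epsilon_0\le1$ is small, Lemma 2.2 shows that
$$v^j=\Pi(u^j),\qquad O^j=O(v^{j+1},v^j)$$
are well defined Lipschitz maps on $B$, and that
$$|v^{j+1}-v^j|+r_j\big(|Dv^j|+|Dv^{j+1}|\big)\le C\alpha_j. \tag{2.6}$$
Since $v^0$ is constant, we may choose a constant orthonormal basis $e^0$ of $T_{v^0}N$. This is the only choice in the construction. In the last assertion of the proposition, the initial bases for $u_k$ are understood to be chosen so that they converge to the one for $u$. This is possible because the means $(u_k)_B$ converge to $u_B$.

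Define
$$e^{j+1}=O^je^j,\qquad A^j=(e^j)^*De^j .$$
Then $e^j$ is a Lipschitz moving frame along $v^j$, and $A^0=0$. Since $O^j$ is orthogonal,
$$A^{j+1}-A^j=(e^j)^*(O^j)^*(DO^j)\,e^j .$$
Using $e^j=P(v^j)e^j$, (2.4) and (2.6), we obtain the quadratic bound
$$|A^{j+1}-A^j|\le C|v^{j+1}-v^j|\big(|Dv^j|+|Dv^{j+1}|\big)\le C\frac{\alpha_j^2}{r_j}. \tag{2.7}$$
At a point where $0<M<\infty$, split the sum at the scale $b/M$, as in Hedberg's inequality [He]:
$$\sum_j\frac{\alpha_j^2}{r_j}\le\sum_{r_j>b/M}\frac{b^2}{r_j}+\sum_{r_j\le b/M}r_jM^2\le4bM .$$
Where $M=0$ all the terms vanish. Therefore
$$|A^j|\le CbM\quad\text{a.e., for every }j. \tag{2.8}$$
Differentiating $e^j=P(v^j)e^j$ gives $De^j=e^jA^j+D(P(v^j))\,e^j$. Since $|Dv^j|\le CM$, it follows that
$$|De^j|\le CM\quad\text{a.e.} \tag{2.9}$$

We also have $|e^{j+1}-e^j|\le Cr_jM$. Hence $e^j$ converges a.e. and in $L^p(B)$ to a map $e$, with
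$$\|e-e^j\|_{L^p(B)}\le Cr_j\|Du\|_{L^p(\Lambda B)}. \tag{2.10}$$
Since $v^j\to u$ a.e., we have $e^*e=I$ and $ee^*=P(u)$. By (2.9) and (2.2), $e\in W^{1,p}(B)$ and $De^j\to De$ weakly in $L^p$. The $e^j$ converge boundedly a.e., so $A^j\to e^*De$ weakly in $L^p$ as well. Now (2.5) follows from (2.2), (2.8) and (2.9).

Finally, suppose that $u_k\to u$ in $L^1(\Lambda B)$ with bounded energy. For fixed $j$, the frame $e^j$ depends continuously, in the uniform norm, on $e^0$ and on finitely many averages of the map. Thus $e^j[u_k]\to e^j[u]$ uniformly. Estimate (2.10) is uniform in $k$, so $e[u_k]\to e[u]$ in $L^p(B)$. ∎

## §3 Proof of Theorem B

Let $u_k,u,f_k,f$ be as in Theorem B. Since $p\ge Q$, (1.1) also holds with exponent $p$, and we use it in that form. By the Rellich theorem, $u_k\to u$ in $L^p$. Put
$$F_k=|Du_k|^{p-2}Du_k,\qquad F=|Du|^{p-2}Du,\qquad p'=\frac p{p-1}.$$

We first exclude oscillation of the gradients. In Euclidean space this is known (see Hardt–Lin–Mou [HLM]). We include a proof in our setting.

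**Lemma 3.1.** *$Du_k\to Du$ in measure. Consequently $Du_k\to Du$ in $L^s$ for $s<p$, and $F_k\to F$ weakly in $L^{p'}$.*

**Proof.** Let $\phi\in W^{1,p}(X,\mathbb R^L)$ be bounded and compactly supported, and take $\xi=P(u_k)\phi$ in (1.4). We have $P(u_k)F_k=F_k$ and $|D(P(u_k))|\le C|Du_k|$, and the $f_k$ are bounded in $L^1$. Hence
$$\Big|\int_XF_k\cdot D\phi\,d\mu\Big|\le C\|\phi\|_{L^\infty}+\delta_k\|D\phi\|_{L^p}, \tag{3.1}$$
with $C$ independent of $k$ and $\phi$.

Given $\epsilon\in(0,1)$, choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\epsilon,\infty)$, and satisfies $|s\chi'(s)|\le\epsilon$. A slowly varying function of $\log s$ will do. Let $0\le\eta\le1$ be Lipschitz with compact support, and put
$$w_k=u_k-u,\qquad\phi_k=\eta\,\chi(|w_k|)\,w_k .$$
Then $|\phi_k|\le\epsilon$ and
$$|D\phi_k-\eta\chi(|w_k|)Dw_k|\le\epsilon\big(|Dw_k|+|D\eta|\big).$$
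So (3.1) gives
$$\limsup_k\int_X\eta\chi(|w_k|)\,F_k\cdot Dw_k\,d\mu\le C_\eta\,\epsilon .$$
The same integral with $F$ in place of $F_k$ tends to zero, because $\eta\chi(|w_k|)F\to\eta F$ in $L^{p'}$ and $Dw_k\to0$ weakly in $L^p$. Thus the nonnegative functions $G_k=(F_k-F)\cdot(Du_k-Du)$ satisfy
$$\limsup_k\int_X\eta\chi(|w_k|)\,G_k\,d\mu\le C_\eta\,\epsilon .$$
The measure of $\{\chi(|w_k|)\ne1\}$ tends to zero. Since $\epsilon$ and $\eta$ are arbitrary, $G_k\to0$ in measure.

Every subsequence therefore has a further subsequence along which $G_k\to0$ a.e. Along it, $Du_k\to Du$ a.e., by the strict monotonicity of $Z\mapsto|Z|^{p-2}Z$. This proves convergence in measure. The remaining assertions follow from the energy bound. ∎

After passing to a subsequence, the measures $|Du_k|^p\,d\mu$ converge weakly* to a finite Radon measure $\sigma$, and $|Du|^p\,d\mu\le\sigma$. We must show that the linear functional
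$$\mathcal L(\xi)=\int_X(F\cdot D\xi-f\cdot\xi)\,d\mu,\qquad\xi\in\mathcal T_u,$$
vanishes. For an admissible ball $B$ of radius $r$, put
$$\theta(B)=\Big(\frac{r^p\,\sigma(2\Lambda B)}{\mu(B)}\Big)^{1/p}.$$

**Lemma 3.2** (superlinear bound for the defect). *There are $\epsilon_1>0$ and $C$, depending only on $N,p,q,Q,C_0,\lambda$, such that if $B$ is admissible and $\theta(B)\le\epsilon_1$, then*
$$|\mathcal L(\xi)|\le C\,\theta(B)\,\sigma(2\Lambda B)\,\|\xi\|_{L^\infty} \tag{3.2}$$
*for every $\xi\in\mathcal T_u$ supported in $B$.*

**Proof.** For $x\in B$ and $0<s\le4r$, (1.1) gives
$$\frac{s^p}{\mu(B_s(x))}\le C\,\frac{r^p}{\mu(B)} .$$
By (1.2) and Hölder's inequality, every Sobolev map $v$ therefore satisfies
$$[v]_B\le C\Big(\frac{r^p}{\mu(B)}\int_{\Lambda B}|Dv|^p\,d\mu\Big)^{1/p}.$$
Since $\limsup_k\int_{\Lambda B}|Du_k|^p\,d\mu\le\sigma(2\Lambda B)$, we obtain
$$[u]_B+\limsup_k\,[u_k]_B\le C\theta(B). \tag{3.3}$$
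If $\epsilon_1$ is small, Proposition 2.4 applies to $u$, and to $u_k$ for large $k$. It gives frames $e$ and $e_k$, with connection forms $A$ and $A_k$, such that $e_k\to e$ in $L^p(B)$.

Put $\psi=e^*\xi$, so that $\xi=e\psi$, and put $\xi_k=e_k\psi\in\mathcal T_{u_k}$. By (2.5), the $\xi_k$ are bounded in $L^\infty\cap W^{1,p}$. Hence (1.4) and (2.1) give
$$\int_B\big(F_k\cdot e_kD\psi+(e_k^*F_k)\cdot A_k\psi-f_k\cdot\xi_k\big)\,d\mu\to0. \tag{3.4}$$
By dominated convergence, $e_kD\psi\to eD\psi$ in $L^p$. So, by Lemma 3.1, the first term tends to $\int F\cdot eD\psi\,d\mu$. The $f_k$ are equi-integrable by the Dunford–Pettis theorem, and $\xi_k\to\xi$ boundedly in measure. So $\int f_k\cdot\xi_k\,d\mu\to\int f\cdot\xi\,d\mu$.

Comparing (3.4) with (2.1) for $u$, we find
$$\mathcal L(\xi)=\int_B(e^*F)\cdot A\psi\,d\mu-\lim_k\int_B(e_k^*F_k)\cdot A_k\psi\,d\mu .$$
By Hölder's inequality and (2.5),
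$$\int_B|F_k|\,|A_k|\,d\mu\le C[u_k]_B\int_{\Lambda B}|Du_k|^p\,d\mu,$$
and the same holds for $u$. Together with (3.3), this proves (3.2). ∎

We now sum (3.2) over a fine covering. Finitely many points have to be left out. They are then removed by a capacity argument, as in [FMS] and [W2].

**Proof of Theorem B.** Let $\xi\in\mathcal T_u$. By a Lipschitz partition of unity, we may assume that its support $K$ lies in one of the neighborhoods $U$. For small $\epsilon>0$, put
$$\Sigma=\Big\{x\in K:\ \limsup_{r\to0}\frac{r^p\,\sigma(B_r(x))}{\mu(B_r(x))}\ge\epsilon^p\Big\}.$$

*Step 1. The set $\Sigma$ is finite and has zero capacity.* By (1.1) and the compactness of $K$, there is $c>0$ with $\mu(B_r(x))\ge cr^p$ for $x\in K$ and $r\le R_0$. Hence $\sigma(\{x\})\ge c\epsilon^p$ for $x\in\Sigma$, and $\Sigma$ is finite.

If $x\in\Sigma$, there are radii $s_i\to0$ with $\mu(B_{s_i}(x))\le2\epsilon^{-p}\sigma(X)s_i^p$. Applying (1.1) with $r=s_i$ gives
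$$\mu(B_R(x))\le C_\epsilon R^p\quad\text{for all }R\le R_0. \tag{3.5}$$
If $\Sigma$ is empty, put $\eta_n=0$. Otherwise, define
$$\eta_n=\frac1n\sum_{j=n}^{2n-1}\min\big\{1,\ (2-2^j\operatorname{dist}(\cdot,\Sigma))_+\big\}.$$
Then $0\le\eta_n\le1$, $\eta_n=1$ near $\Sigma$, and $\eta_n\to0$ a.e. The gradient of the $j$-th summand is at most $C2^j$ and vanishes outside $\{2^{-j}\le\operatorname{dist}(\cdot,\Sigma)\le2^{1-j}\}$. Each point lies in at most two of these sets. So (3.5) gives, for large $n$,
$$\int_X|D\eta_n|^p\,d\mu\le C'_\epsilon\,n^{1-p}.$$
By Hölder's inequality and dominated convergence,
$$\mathcal L(\eta_n\xi)\to0\quad\text{as }n\to\infty. \tag{3.6}$$

*Step 2. The estimate away from $\Sigma$.* Fix $n$ and put $\xi'=(1-\eta_n)\xi$. Its support $K'$ is a compact subset of $K\setminus\Sigma$. Each $x\in K'$ has a radius $\rho_x\le R_0$ such that
$$\rho_x^p\,\sigma(B_{\rho_x}(x))\le\epsilon^p\mu(B_{\rho_x}(x)).$$
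Finitely many of the balls $B_{\rho_x/2}(x)$ cover $K'$. So, if $r$ is small, every ball $B$ of radius $r$ centered in $K'$ is admissible and satisfies $2\Lambda B\subset B_{\rho_x}(x)$ and $r\le\rho_x$ for one of these $x$. By (1.1),
$$\theta(B)^p\le C_0\,\frac{\rho_x^p\,\sigma(B_{\rho_x}(x))}{\mu(B_{\rho_x}(x))}\le C_0\,\epsilon^p .$$
For small $\epsilon$, Lemma 3.2 thus applies to all these balls.

Choose a maximal $r/2$-separated set $\{y_i\}$ in $K'$, and let $B_i=B_r(y_i)$. These balls cover $K'$. By (1.1), the balls $2\Lambda B_i$ have overlap bounded in terms of $C_0,Q,\lambda$. Take Lipschitz functions $0\le\varphi_i\le1$, compactly supported in $B_i$, whose sum is $1$ on $K'$. Then
$$|\mathcal L(\xi')|\le\sum_i|\mathcal L(\varphi_i\xi')|\le C\epsilon\,\|\xi\|_{L^\infty}\sum_i\sigma(2\Lambda B_i)\le C\epsilon\,\sigma(X)\,\|\xi\|_{L^\infty},$$
where $C$ is independent of $n$ and $\epsilon$.

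Let $n\to\infty$ and use (3.6), and then let $\epsilon\to0$. We obtain $\mathcal L(\xi)=0$, which is (1.5). The convergence of the gradients is Lemma 3.1. ∎

Corollary C is the case $f_k=0$, $\delta_k=0$.

## §4 Proof of Theorem D

We use the standard implicit time discretization. For $h>0$, put $z_0=u_0$, and let $z_i$ minimize
$$E_p(v)+\frac1{2h}\|v-z_{i-1}\|_{L^2}^2$$
over $v\in W^{1,p}(X,N)$. A minimizer exists by the Rellich theorem and weak lower semicontinuity. For $t\in((i-1)h,ih]$, put
$$u_h(t)=z_i,\qquad w_h(t)=\frac{z_i-z_{i-1}}h,$$
and put $u_h(0)=u_0$. Comparing $z_i$ with $z_{i-1}$ and summing gives
$$\frac12\int_0^t\|w_h\|_{L^2}^2+E_p(u_h(t))\le E_p(u_0). \tag{4.1}$$
The Euler–Lagrange equation of $z_i$ is
$$\int_X\big(w_h(t)\cdot\xi+|Du_h(t)|^{p-2}Du_h(t)\cdot D\xi\big)\,d\mu=0\quad\text{for all }\xi\in\mathcal T_{u_h(t)}. \tag{4.2}$$

By (4.1), the maps $u_h(t)$ lie in a compact subset of $L^2$, and
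$$\|u_h(t)-u_h(s)\|_{L^2}\le C(|t-s|+h)^{1/2}.$$
Thus, along a sequence $h\to0$, we have $u_h(t)\to u(t)$ in $L^2$ and weakly in $W^{1,p}$ for every $t$, where $u$ is continuous into $L^2$. Moreover $w_h\to\partial_tu$ weakly in $L^2((0,\infty)\times X)$. Inequality (1.6) follows from (4.1).

Fix a Lipschitz map $\phi:X\to\mathbb R^L$, and put
$$g_h(t)=\int_Xw_h(t)\cdot P(u(t))\phi\,d\mu,$$
$$g(t)=-\int_X|Du(t)|^{p-2}Du(t)\cdot D\big(P(u(t))\phi\big)\,d\mu .$$
The function $g$ is bounded. It is measurable, since $t\mapsto u(t)$ is weakly continuous into the separable space $W^{1,p}$ and hence strongly measurable. The functions $g_h$ are bounded in $L^2(0,\infty)$.

Fix $t>0$, and consider a subsequence along which $\|w_h(t)\|_{L^2}$ is bounded. If $w$ is the weak limit of $w_h(t)$ along a further subsequence, then (4.2) and Theorem B give
$$\int_Xw\cdot P(u(t))\phi\,d\mu=g(t).$$
Hence $g_h(t)\to g(t)$ along the first subsequence. It follows that, for every $R>0$,
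$$(g_h-g)\,\mathbf 1_{\{t:\ \|w_h(t)\|_{L^2}\le R\}}\to0\quad\text{pointwise and boundedly.}$$
By (4.1), the set $\{t:\|w_h(t)\|_{L^2}>R\}$ has measure at most $C/R^2$. For $R\ge1$, the integral of $|g_h-g|$ over this set is therefore at most $C/R$. So $g_h\to g$ in $L^1(0,T)$ for every $T$.

On the other hand, $g_h$ converges weakly to $\int_X\partial_tu\cdot P(u)\phi\,d\mu$. This proves (1.7) with $\xi=P(u(t))\phi$, for a.e. $t$.

By separability and smooth truncation, there is a countable family of Lipschitz maps such that every bounded $\xi\in W^{1,p}(X,\mathbb R^L)$ is the limit, in $W^{1,p}$ and a.e., of a uniformly bounded sequence $\phi_i$ from the family. If $\xi\in\mathcal T_{u(t)}$, then $P(u(t))\phi_i\to\xi$ in $W^{1,p}$ and in $L^2$, by dominated convergence. Hence (1.7) holds for all $\xi\in\mathcal T_{u(t)}$ outside a single null set of times.

Finally, (1.6) gives times $t_i\to\infty$ at which (1.7) holds and $\|\partial_tu(t_i)\|_{L^2}\to0$. A subsequence of $u(t_i)$ converges weakly in $W^{1,p}$, and its limit is $p$-harmonic by Theorem B. ∎

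## §5 Proof of Theorem E

Let $1<p<Q$. For $k\ge1$, put $\rho_k=2^{-k}$, and define $\tau_k\in(0,\rho_k)$ by
$$\tau_k^{Q-p}=\rho_k^{Q-1}. \tag{5.1}$$
Start with $I=[-1,1]$. For each $k$, take a segment $S_k$ with arclength coordinate $t\in[\tau_k,\rho_k]$. Attach its end $t=\rho_k$ to the point $\rho_k\in I$. At its other end attach a circle $C_k$ of length $\tau_k$, and set $t=\tau_k$ on $C_k$.

Give the resulting compact space $\overline X$ its length metric and the measure $\mu=w\,\mathcal H^1$, where
$$w=1\ \text{ on }I,\qquad w=(t/\rho_k)^{Q-1}\ \text{ on }S_k\cup C_k .$$
Let $D$ be the arclength derivative along the oriented edges, and let $X=\overline X\setminus\{-1,1\}$.

**Lemma 5.1.** *The space $X$ satisfies* (H1)–(H3).

**Proof.** On each edge the weight is bounded above and below, so (H1) holds. It suffices to check (H2) and (H3) for small balls of $\overline X$.

Put $\omega(x,r)=1$ for $x\in I$, and
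$$\omega(x,r)=\min\Big\{1,\frac{t(x)+r}{\rho_k}\Big\}^{Q-1}\quad\text{for }x\in S_k\cup C_k .$$
We claim that, for $r\le1$,
$$C^{-1}r\,\omega(x,r)\le\mu(B_r(x))\le Cr\,\omega(x,r). \tag{5.2}$$

The pieces $S_j\cup C_j$ with $\rho_j\le4r$ have total length at most $8r$, and $B_r(x)$ meets at most one of the others. Thus $\mathcal H^1(B_r(x))\le Cr$. Since $w\le\omega(x,r)$ on $B_r(x)$, the upper bound follows.

The lower bound is clear for $x\in I$. For $x\in S_k\cup C_k$, follow a shortest path from $x$ to the point $-1$. At distance $s$ from $x$, either the path has reached $I$, or $t\ge\max\{t(x),s\}$. So $w\ge C^{-1}\omega(x,r)$ on the part $r/2<s<r$ of the path. This proves (5.2).

Since $\omega(x,R)\le(R/r)^{Q-1}\omega(x,r)$, we obtain (1.1) for concentric balls. The general case follows from $B_R(x)\subset B_{2R}(y)$.

For (H3), join $x$ to $y$ by a shortest path, and let $0<s\le d(x,y)/2$. Consider a point $z$ of the path with $s/2<d(x,z)\le s$. Both ends of the path are at distance at least $s/2$ from $z$. If $z\in(S_k\cup C_k)\setminus I$, then one of the ends lies in the part $\{t\le t(z)\}$ of $S_k\cup C_k$, because the path is injective. That part has diameter at most $t(z)$, so $t(z)\ge s/2$. In all cases, (5.2) gives
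$$\mu(B_{2s}(x))\le\mu(B_{3s}(z))\le Cs\,w(z).$$
For Lipschitz $g$, the integral of $|Dg|\,d\mathcal H^1$ over these points $z$ is therefore at most
$$\frac{Cs}{\mu(B_{2s}(x))}\int_{B_{2s}(x)}|Dg|\,d\mu .$$
Sum over $s=2^{-j}d(x,y)$, $j\ge1$, and treat the other half of the path in the same way. For $x,y$ in a ball $B$ of radius $r$, this gives
$$|g(x)-g(y)|\le Cr\big(\mathcal M(x)+\mathcal M(y)\big),$$
where $\mathcal M$ is the Hardy–Littlewood maximal function of $|Dg|\mathbf 1_{3B}$. Averaging over $x,y\in B$ and applying the maximal theorem gives (1.2) with $\lambda=3$ and any $q\in(1,p)$. ∎

**Proof of Theorem E.** Choose a unit speed geodesic $\gamma:[0,\ell]\to N$ with $\gamma(0)=\gamma(\ell)$ and $\gamma'(0)\ne\gamma'(\ell)$. To obtain one, take a nontrivial deck transformation $T$ of the hyperbolic plane and a point $z$ off its axis, and project the segment from $z$ to $Tz$.

Define $a>0$ and a unit speed geodesic $c:\mathbb R\to N$ by
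$$c(0)=\gamma(0),\qquad a\,c'(0)=\ell^{p-1}\big(\gamma'(\ell)-\gamma'(0)\big). \tag{5.3}$$
Put $\kappa=(a/2)^{1/(p-1)}$. On $S_k$, let
$$h_k(t)=\int_{\tau_k}^t\Big(\frac a{w(s)}\Big)^{1/(p-1)}ds .$$
By (5.1),
$$L_k:=h_k(\rho_k)=\frac{p-1}{Q-p}\,a^{1/(p-1)}(1-\rho_k),$$
which converges to a finite number $L_\infty$. With $s\in[0,\tau_k]$ the arclength on $C_k$ measured from its vertex, define
$$u_k=\begin{cases}\gamma(\ell s/\tau_k)&\text{on }C_k,\\ c(h_k(t))&\text{on }S_k,\\ c(L_k+\kappa|x-\rho_k|)&\text{at }x\in I.\end{cases}$$
Extend $u_k$ continuously by constants on $S_j\cup C_j$ for $j\ne k$. Each $u_k$ is Lipschitz.

By (5.1) and the definition of $h_k$, the flux $w|Du_k|^{p-2}Du_k$ equals
$$\ell^{p-1}\gamma'\ \text{ on }C_k,\qquad a\,c'\ \text{ on }S_k,\qquad \frac a2\operatorname{sign}(x-\rho_k)\,c'\ \text{ on }I .$$
Away from the two ends of $S_k$, its derivative is normal to $N$.

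Any $\xi\in\mathcal T_{u_k}$ is absolutely continuous on the finite graph $I\cup S_k\cup C_k$, so we may integrate by parts in (1.3). Only the terms at the two ends of $S_k$ remain. At the vertex of $C_k$, the coefficient of $\xi$ is
$$\ell^{p-1}\big(\gamma'(\ell)-\gamma'(0)\big)-a\,c'(0),$$
which vanishes by (5.3). At $\rho_k\in I$ it is $(a-\frac a2-\frac a2)\,c'(L_k)=0$. Hence $u_k$ is $p$-harmonic on $X$.

The energies are bounded, since
$$\int_X|Du_k|^p\,d\mu=\ell^p+aL_k+2\kappa^p .$$
The maps $u_k$ converge pointwise, and hence weakly in $W^{1,p}$, to the map $u$ that equals $c(L_\infty+\kappa|x|)$ on $I$ and is constant on every $S_j\cup C_j$. For $\xi\in\mathcal T_u$, integration by parts gives
$$\int_X|Du|^{p-2}Du\cdot D\xi\,d\mu=-a\,c'(L_\infty)\cdot\xi(0).$$
Take $\xi=\eta\,P(u)\,c'(L_\infty)$, where $\eta$ is a Lipschitz cut-off function with $\eta(0)=1$. The right hand side is then $-a\ne0$, so $u$ is not $p$-harmonic. ∎
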